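\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}
\def\ZZ{\mathbf Z}
\def\QQ{\mathbf Q}
\def\CC{\mathbf C}
\def\FF{\mathbf F}
\def\RR{\mathbf R}
\def\cN{\mathcal N}
\def\GL{\mathrm{GL}}
\def\nul{\operatorname{null}}

\begin{document}

\title[Congruence Betti numbers]{Congruence Betti numbers, counter machines and polynomial periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely generated subgroup of $\GL_n(\ZZ)$ and let $X$ be a finite connected complex whose fundamental group maps onto $\Gamma$. Reduction modulo $N$ defines a finite cover $X_N$ of $X$. The way the Betti numbers $b_i(X_N)$ depend on $N$ was investigated by Sarnak and Adams \cite{SA}. For $\Gamma=\ZZ^r$, with deck groups $(\ZZ/N)^r$, they proved that these numbers are \emph{polynomial periodic}, that is, of the form
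\begin{equation*}
b_i(X_N)=\sum_{j=0}^{r}a_j(N)\,N^j
\end{equation*}
with periodic coefficients $a_j$; see also \cite{Sak} and the survey \cite{Su}. Non-abelian groups were taken up in \cite{SA} and, by means of character varieties, in \cite{Ad}. The irreducible representations of the deck groups then have, as a rule, unbounded dimension. The general results known to us on the total Betti numbers are asymptotic: L\"uck's approximation theorem \cite{Lu} and its error term in $p$-adic analytic towers \cite{Ha}, \cite{CE}, \cite{BLLS}.

The basic case of the problem is that of a unipotent group. Here one may hope for polynomial periodicity, or at least for the behaviour of other counting functions attached to such groups: point counts of varieties at prime levels, and rational generating series at the levels $p^m$. Polynomial periodicity for unipotent groups is even quoted as known in \cite{Di}, with a reference to \cite{SA}.

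\medskip

In this paper we show that all these expectations fail, and we describe the sequences that do occur. Polynomial periodicity fails for \emph{every} non-abelian unipotent group. (So the statement quoted in \cite{Di} does not hold for the total Betti numbers. We do not claim that any theorem of \cite{SA} or \cite{Ad} is in error.) What replaces it is a condition of computational complexity. For every $\Gamma$, the number $b_i(X_N)$ is the nullity of a matrix whose entries can be computed in space $O(\log N)$. Conversely, for any sequence $g$ of such nullities, we construct a complex whose fundamental group is a Heisenberg group and for which
\begin{equation*}
b_3(X_N)=aN^{2k}+N^k\sum_{d\mid N}\varphi(d)\,g(d)
\qquad\text{for all }N\geq1.
\end{equation*}
Thus the congruence Betti numbers of any subgroup of $\GL_n(\ZZ)$ can be read off from those of a Heisenberg group, and so can the point counts of any affine scheme and many sequences that are not point counts.

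The idea of encoding a computation in the kernel of a matrix over a group ring is due to Grabowski \cite{Gr}, following work of Grigorchuk--\.Zuk \cite{GZ}, Dicks--Schick \cite{DS} and Austin \cite{Au} on $L^2$-Betti numbers. In those papers the necessary projectors come from finite subgroups, and our groups have none. We use instead the averaging operators over cyclic subgroups of the finite quotients. They do not come from the group ring, but we show that each use of one of them changes the nullity by exactly $N^{2k}$.

\medskip

The paper is arranged as follows. Section \ref{prel} contains what we need about cell complexes and counter machines. In section \ref{adm} we enlarge the group ring of the Heisenberg group by the averaging operators and by inverses, and we decompose the regular representation by means of additive characters. The pieces are boxes on which the new operators act as bounded counters. The main result is stated in section \ref{main}. We attach projectors to machines in section \ref{proj} and complete the proof in section \ref{pf}. Section \ref{appl} gives the applications. We first treat arbitrary levels, for any $\Gamma$ containing a non-abelian unipotent subgroup. We then show that for the Heisenberg group of dimension $5$ the Betti numbers at prime levels need not be polynomial periodic, nor even a combination of point counts. Next come $p$-adic towers, whose generating series may have a natural boundary. Finally we prove that polynomial periodicity is undecidable.

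\section{Preliminaries}\label{prel}

\subsection{Congruence covers and nullities}
We write $[d]=\{0,\dots,d-1\}$, and $\varphi$ is Euler's function. Betti numbers are taken with rational coefficients. We call a sequence $\beta$ \emph{polynomial periodic} if there are an integer $T\geq1$ and polynomials $f_0,\dots,f_{T-1}$ such that $\beta(N)=f_j(N)$ for all large $N\equiv j\bmod T$.

Let $\Gamma$ be a finitely generated subgroup of $\GL_n(\ZZ)$ and let $\Gamma_N$ be its image in $\GL_n(\ZZ/N)$. A \emph{complex over $\Gamma$} is a finite connected CW complex $X$ with an epimorphism $\pi_1X\to\Gamma$. We denote by $X_N$ its cover with deck group $\Gamma_N$. For an $m\times m'$ matrix $A$ over $\QQ[\Gamma]$ we set
\begin{equation}
\nul_N(A):=\dim\ker\bigl(A:\CC[\Gamma_N]^{m'}\longrightarrow\CC[\Gamma_N]^{m}\bigr),
\end{equation}
where $A$ acts on columns by left multiplication. The following construction is standard.

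\begin{lem}\label{cells}
Let $A$ be a matrix over $\ZZ[\Gamma]$ and let $Y$ be a complex over $\Gamma$ of dimension at most $2$.
\begin{enumerate}
\item There is a complex $X$ over $\Gamma$, of dimension at most $3$, with $\pi_1X=\pi_1Y$ and $b_3(X_N)=\nul_N(A)$ for all $N$.
\item There is a complex $X'$ over $\Gamma$, of dimension at most $2$, with $b_1(X'_N)=b_1(Y_N)+\nul_N(A)$ for all $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ have size $m\times m'$ and lift it to $\ZZ[\pi]$, with $\pi=\pi_1Y$. Let $*$ be the anti-involution $\gamma\mapsto\gamma^{-1}$ of the group ring.

For (1), take the wedge of $Y$ with $m$ two-spheres $\sigma_i$. By the Hurewicz theorem in the universal cover, they generate a free $\ZZ[\pi]$-submodule of $\pi_2$. For $1\leq j\leq m'$ attach a $3$-cell along $\sum_iA_{ij}^*\sigma_i$. Then $H_3(X_N,\CC)$ consists of the $v\in\CC[\Gamma_N]^{m'}$ with $\sum_jv_jA_{ij}^*=0$ for all $i$. The map $*$ identifies this space with the kernel of $A$.

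For (2), take the wedge of $Y$ with $m'$ circles $\sigma_j$, which we send to $1\in\Gamma$. Write $A_{ij}=\sum_\gamma a_{ij\gamma}\gamma$, and for each $i$ attach a $2$-cell along $\prod_{j,\gamma}(\gamma\sigma_j\gamma^{-1})^{a_{ij\gamma}}$. Then $H_1(X'_N,\CC)$ is the direct sum of $H_1(Y_N,\CC)$ and of the cokernel of $v\mapsto vA$ on rows. This cokernel is dual to the kernel of $A$ on columns.
\end{proof}

\begin{remark}
In (1) one may replace $X$ by a closed manifold of dimension $7$. Embed a simplicial model of $X$ in $\RR^8$, with regular neighbourhood $W$. By general position the inclusion $\partial W\to W$ is $4$-connected. It therefore induces isomorphisms on $\pi_1$, and on $H_3$ of all covers.
\end{remark}

\subsection{Counter machines}\label{mach}
A \emph{machine with $k$ counters} has a finite set of states, among which an initial state and a different, accepting, state. It is run with a \emph{bound} $d\geq1$, and its counters take values in $[d]$. Each state carries one of the following instructions:
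\begin{enumerate}
\item[(a)] add $1$ to counter $i$ and go to the state $\sigma'$;
\item[(b)] subtract $1$ from counter $i$ and go to $\sigma'$;
\item[(c)] go to $\sigma'$ if counter $i$ equals $0$, and to $\sigma''$ otherwise;
\item[(d)] go to $\sigma'$ if counter $i$ equals $d-1$, and to $\sigma''$ otherwise;
\item[(e)] stop.
\end{enumerate}
The accepting state carries the instruction (e). If a counter is asked to leave $[d]$, the run ends without accepting. Runs may be infinite.

Let $E=(E_d)_{d\geq1}$ be a family of subsets $E_d\subset[d]^r$, with $r\leq k$. The machine \emph{recognizes} $E$ if, for all $d$ and all $u\in[d]^r$, the run with bound $d$ and initial counters $(u,0,\dots,0)$ accepts exactly when $u\in E_d$, and in that case ends with the counters $(u,0,\dots,0)$. For $r=0$ we identify $E$ with a set of positive integers. Adding unused counters does not change the family recognized.

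A function of $d\geq1$ and $u\in[d]^r$ is \emph{computable in linear space} if a deterministic Turing machine computes it from the binary expansions of $d$ and $u$, using $O(\log 2d)$ cells. The next lemma is a form of the classical comparison between counters and tapes \cite{FMR}.

\begin{lem}\label{space}
If the characteristic function of $E$ is computable in linear space, then $E$ is recognized by a counter machine.
\end{lem}

\begin{proof}
With the help of a few auxiliary counters, equal to $0$ before and after, simple loops perform the following operations: erase a counter; copy a counter; set a counter to $d-1$; replace a value $w$ by $\lfloor w/2\rfloor$ and record its parity in the state; test whether $2w+1\leq d-1$ and, if so, replace $w$ by $2w$ or $2w+1$.

The machine first finds out, using an empty counter, whether $d\leq3$. If so, it determines $d$ and $u$ from copies and answers from a finite table. Suppose $d\geq4$. Store a binary word as the integer whose expansion is $1$ followed by that word. The above operations turn a counter into a stack of height at least $\lfloor\log_2d\rfloor-1\geq\frac14\log_22d$, and they detect when it is empty or full. So a fixed number of counters, filled in succession, form a stack of height $C\log_22d$ for any given $C$. Two such stacks simulate a tape. The machine writes on this tape the digits of $d-1$ and of copies of the $u_i$, and simulates the Turing machine. It then erases all counters after the first $r$ and accepts if the answer was positive.
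\end{proof}

\section{Admissible operators}\label{adm}

\subsection{Adding projectors to the group ring}
Fix $k\geq1$. For a commutative ring $R$, the Heisenberg group $H_k(R)\subset\GL_{k+2}(R)$, of dimension $2k+1$, consists of the triples $(x,y,z)\in R^k\times R^k\times R$, with product
\begin{equation}
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+x\cdot y').
\end{equation}
The image of $H=H_k(\ZZ)$ modulo $N$ is $H_k(\ZZ/N)$. We set $s_i=(e_i,0,0)$ and $t_i=(0,e_i,0)$, and we let $V_N=\CC[H_k(\ZZ/N)]$ be the left regular representation. On $V_N$ the operator
\begin{equation}
P_i:=\frac1N\sum_{j=0}^{N-1}t_i^j
\end{equation}
is the projector onto the kernel of $1-t_i$ along its image. Since $t_i$ has order $N$,
\begin{equation}\label{fixed}
\dim\ker(1-t_i)=N^{2k}.
\end{equation}

\begin{definition}
We consider families $F=(F_N)_{N\geq1}$ of linear maps $F_N:V_N^{m'}\to V_N^m$, with $m$ and $m'$ independent of $N$. The \emph{admissible} families form the smallest class that contains the matrices over $\QQ[H]$ and the $P_i$, is closed under sums and products, and contains $F^{-1}$ whenever it contains $F$ and every $F_N$ is invertible.
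\end{definition}

Multiplying by constant rows and columns, one sees that a matrix is admissible if and only if its entries are. In the next proof, inverses are removed by introducing new unknowns, as is usual in the theory of rational closures \cite{Co}. The projectors are removed at the cost given by (\ref{fixed}).

\begin{prop}\label{lin}
For every admissible family $F$ there are a matrix $A$ over $\ZZ[H]$ and an integer $a\geq0$ such that
$$\nul_N(A)=aN^{2k}+\dim\ker F_N\qquad\text{for all }N\geq1.$$
Both can be computed from an expression for $F$.
\end{prop}

\begin{proof}
A \emph{presentation of $F$ with defect $a$} is a finite system of homogeneous linear equations over $\QQ[H]$, in tuples of unknowns $(v,w,u)$, with the following property. For every $N$, the projection $(v,w,u)\mapsto(v,w)$ maps its space of solutions in $V_N$ onto the graph $\{w=F_Nv\}$, with kernel of dimension $aN^{2k}$.

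A matrix $B$ over $\QQ[H]$ has the presentation $w=Bv$, with defect $0$. The system
\begin{equation}
(1-t_i)w=0,\qquad v-w=(1-t_i)u
\end{equation}
is solvable in $u$ exactly when $w=P_iv$. By (\ref{fixed}) it is a presentation of $P_i$ with defect $1$. Exchanging $v$ and $w$ turns a presentation of $F$ into one of $F^{-1}$.

Suppose $F$ and $F'$ have presentations with defects $a$ and $a'$, and give them disjoint auxiliary unknowns. Writing the first for $(v,w_1)$ and the second for $(w_1,w)$, we get a system for $F'F$. Writing them for $(v,w_1)$ and $(v,w_2)$ and adding the equation $w=w_1+w_2$, we get a system for $F+F'$. In both cases the $w_j$ are determined by $v$, so these are presentations with defect $a+a'$.

Thus every admissible family has a presentation. Add the equation $w=0$ and clear denominators to obtain $A$.
\end{proof}

\subsection{Fourier decomposition}
Consider the admissible operators
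\begin{equation}\label{ops}
P_i,\qquad P_i':=s_i^{-1}P_is_i,\qquad U_i:=(1-P_i)s_i,\qquad D_i:=s_i^{-1}(1-P_i).
\end{equation}
Let $B_d$ be the vector space with basis $(\delta_u)_{u\in[d]^k}$. We let these symbols act on $B_d$ as follows. The operator $P_i$, resp.\ $P_i'$, fixes $\delta_u$ if $u_i=0$, resp.\ $u_i=d-1$, and kills it otherwise. The operator $U_i$, resp.\ $D_i$, sends $\delta_u$ to $\delta_{u+e_i}$, resp.\ $\delta_{u-e_i}$, where $\delta_{u'}=0$ for $u'\notin[d]^k$.

\begin{lem}\label{boxes}
The space $V_N$ has a basis in which $P_i$ and $P_i'$ are diagonal, and $U_i$ and $D_i$ send each basis vector to a basis vector or to $0$. This basis is partitioned into subsets that span subspaces stable under the operators \textup{(\ref{ops})}. These subspaces are of two kinds:
\begin{enumerate}
\item for each divisor $d$ of $N$, exactly $\varphi(d)N^k$ copies of $B_d$, called \emph{boxes};
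\item \emph{degenerate} subspaces, on each of which some $P_i$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\zeta=\exp(2\pi\sqrt{-1}/N)$. The elements $(0,y,z)$ form an abelian subgroup of $H_k(\ZZ/N)$. Its characters are $(0,y,z)\mapsto\zeta^{\eta\cdot y+cz}$, with $\eta\in(\ZZ/N)^k$ and $c\in\ZZ/N$, and $V_N$ is the direct sum of the induced representations $V_{\eta,c}$. The vectors $\epsilon_x=(x,0,0)\otimes1$, for $x\in(\ZZ/N)^k$, form a basis of $V_{\eta,c}$. Since $t_i\,(x,0,0)=(x,0,0)(0,e_i,-x_i)$, we have
\begin{equation}
s_i\epsilon_x=\epsilon_{x+e_i},\qquad t_i\epsilon_x=\zeta^{\eta_i-cx_i}\epsilon_x.
\end{equation}
By orthogonality of characters, $P_i$ fixes $\epsilon_x$ if $cx_i=\eta_i$ and kills it otherwise. This gives the first assertion. If some $\eta_i$ is not a multiple of $c$, then $P_i$ vanishes on $V_{\eta,c}$, and we declare this subspace degenerate.

Otherwise write $\eta=cx^0$ and let $d$ be the additive order of $c$. Then $P_i$ fixes $\epsilon_x$ exactly when $x_i\equiv x^0_i\bmod d$. For each $y\in[N/d]^k$, the map $\delta_u\mapsto\epsilon_{x^0+dy+u}$ therefore embeds $B_d$ in $V_{\eta,c}$ compatibly with the operators (\ref{ops}). The space $V_{\eta,c}$ is the direct sum of these $(N/d)^k$ boxes. There are $\varphi(d)$ elements $c$ of order $d$, and $d^k$ choices of $\eta$ for each of them. The number of copies of $B_d$ is thus $\varphi(d)d^k(N/d)^k=\varphi(d)N^k$.
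\end{proof}

An operator obtained from (\ref{ops}) by forming matrices, rational linear combinations, products and inverses preserves this decomposition. It may be computed on each summand separately.

\section{Betti numbers of congruence covers}\label{main}

\subsection{The main result}

\begin{definition}
We denote by $\cN$ the class of functions $g$ on the positive integers for which there exist integers $r,r'\geq1$ and matrices
$$M_d=\bigl(M_d(v,u)\bigr)_{v\in[d]^{r'},\,u\in[d]^r},$$
with entries in $\{-1,0,1\}$, such that $M_d(v,u)$ is computable in linear space and $g(d)=\dim_\QQ\ker M_d$ for all $d\geq1$.
\end{definition}

This class contains every function $g$ that is computable in linear space and satisfies $0\leq g(d)\leq d^r$ for some $r$. Indeed, take for $M_d$ the diagonal matrix of size $d^r$ whose first $g(d)$ diagonal entries are $0$ and whose other diagonal entries are $1$.

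\begin{theorem}\label{mt}
\leavevmode
\begin{enumerate}
\item Let $\Gamma$ be a finitely generated subgroup of $\GL_n(\ZZ)$, let $X$ be a complex over $\Gamma$ and let $i\geq0$. There is $g$ in $\cN$ such that $b_i(X_N)=g(N)$ for all $N\geq2$.
\item For every $g$ in $\cN$ there are integers $k\geq1$ and $a\geq0$, and a finite $3$-dimensional complex $X$ with fundamental group $H_k(\ZZ)$, such that for all $N\geq1$
\begin{equation}\label{formula}
b_3(X_N)=aN^{2k}+N^k\sum_{d\mid N}\varphi(d)\,g(d).
\end{equation}
There is also a $2$-dimensional complex $X'$ over $H_k(\ZZ)$ with $b_1(X'_N)=2k+b_3(X_N)$ for all $N$.
\end{enumerate}
\end{theorem}

By M\"obius inversion, the Betti numbers (\ref{formula}) determine $g$ once $a$ and $k$ are given.

\subsection{Version with a prescribed group}
For functions with values in $\{0,1\}$, the integer $k$ may be taken to be the number of counters.

\begin{theorem}\label{mtk}
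Let $E$ be a set of positive integers recognized by a machine with $k$ counters. From the machine one can compute an integer $a\geq0$, a matrix $A$ over $\ZZ[H_k(\ZZ)]$ and a finite complex $X$ with fundamental group $H_k(\ZZ)$, such that for all $N\geq1$
$$b_3(X_N)=\nul_N(A)=aN^{2k}+N^k\sum_{d\mid N,\ d\in E}\varphi(d).$$
\end{theorem}

\section{Projectors attached to machines}\label{proj}

\subsection{The resolvent of a machine}
Fix a machine with $k$ counters and let $\Sigma$ be its set of states. We define an admissible operator $\Theta$ on $V_N^\Sigma$ by its effect on the component indexed by a state $\sigma$. If $\sigma$ carries the instruction (a), resp.\ (b), of \ref{mach}, this component is sent to the component $\sigma'$ by $U_i$, resp.\ $D_i$. For (c) it is sent to $\sigma'$ by $P_i$ and to $\sigma''$ by $1-P_i$. For (d) we do the same with $P_i'$. For (e) it is sent to $0$.

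By Lemma \ref{boxes}, $\Theta$ sends each basis vector $(\sigma,\epsilon)$ of $V_N^\Sigma$ to a basis vector or to $0$. On a box $B_d$ it performs one step of the machine with bound $d$. We call the sequence of iterates of (initial state, $\epsilon$) the \emph{run} of $\epsilon$, also when $\epsilon$ lies in a degenerate subspace.

\begin{lem}\label{res}
For $\lambda\in\{2,1/2\}$ the operator $1-\lambda\Theta$ is invertible for every $N$. Let $G_\lambda$ be the entry of its inverse that goes from the initial state to the accepting state, and let $\epsilon$ be a basis vector of $V_N$. If the run of $\epsilon$ reaches \textup{(}accepting state, $\epsilon'$\textup{)} after $\ell$ steps, then $G_\lambda\epsilon=\lambda^\ell\epsilon'$. If it never reaches the accepting state, then $G_\lambda\epsilon=0$.
\end{lem}

\begin{proof}
The operator $\Theta$ has only finitely many distinct powers, so its eigenvalues are $0$ or roots of unity. This proves the invertibility. For small complex $\lambda$, the formula for $G_\lambda\epsilon$ follows from the geometric series, because a run visits the accepting state at most once. Both sides are rational functions of $\lambda$, so the formula holds wherever $1-\lambda\Theta$ is invertible.
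\end{proof}

\subsection{Construction of the projectors}

\begin{prop}\label{pi}
Let $E=(E_d)$, with $E_d\subset[d]^r$, be recognized by a machine with $k$ counters, where $r<k$. There is an admissible operator $\Pi_E$, preserving the decomposition of Lemma \ref{boxes}, with the following properties. It vanishes on the degenerate subspaces. On each box $B_d$ it fixes the vectors $\delta_{(u,0)}$ with $u\in E_d$ and kills the other basis vectors.
\end{prop}

\begin{proof}
We first prefix to the machine the following routine, for $i=1,\dots,r$ in turn. While counter $i$ is not $0$, subtract $1$ from it and add $1$ to counter $k$. Then, while counter $k$ is not $0$, subtract $1$ from it and add $1$ to counter $i$. With any bound $d$, this routine leads from $(u,0)$ back to $(u,0)$, so the new machine still recognizes $E$. It has the additional property that, for each $i\leq r$, a run can accept only after a test (c) on counter $i$ has succeeded.

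With $G_\lambda$ attached to the new machine, set
\begin{equation}
\Pi_E:=G_{1/2}\,G_2\,P_{r+1}\cdots P_k.
\end{equation}
On a degenerate subspace some $P_i$ is zero. If $i>r$, then $\Pi_E$ clearly vanishes there. If $i\leq r$, no test (c) on counter $i$ succeeds in this subspace, so no run accepts and $G_2$ vanishes there.

On a box, $P_{r+1}\cdots P_k$ projects onto the span of the $\delta_{(u,0)}$. If $u\notin E_d$, then $G_2\delta_{(u,0)}=0$. If $u\in E_d$ is accepted after $\ell$ steps, then $G_\lambda\delta_{(u,0)}=\lambda^\ell\delta_{(u,0)}$, and the factors $2^\ell$ and $2^{-\ell}$ cancel.
\end{proof}

\section{Proof of Theorems \ref{mt} and \ref{mtk}}\label{pf}

\subsection{Proof of Theorem \ref{mtk}}
Apply Proposition \ref{pi} with $r=0$. The kernel of $1-\Pi_E$ has dimension $1$ on each box $B_d$ with $d\in E$, and is zero on the other summands. By Lemma \ref{boxes}, its dimension on $V_N$ is $N^k\sum_{d\mid N,\,d\in E}\varphi(d)$. We conclude by Proposition \ref{lin} and Lemma \ref{cells} (1), taking for $Y$ a presentation complex of $H_k(\ZZ)$. Each step is effective. \qed

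\subsection{Proof of Theorem \ref{mt} (2)}
Let the matrices $M_d$ define $g$. Consider the three families of subsets of $[d]^r\times[d]^{r'}$ given by
\begin{equation}
E^\pm_d=\{(u,v):M_d(v,u)=\pm1\},\qquad E^0_d=\{(u,v):v=0\}.
\end{equation}
By Lemma \ref{space} they are recognized by machines with the same number $k>r+r'$ of counters. Let $\Pi^+$, $\Pi^-$, $\Pi^0$ be the operators provided by Proposition \ref{pi}. As in Lemma \ref{res}, the eigenvalues of $U_i$ and $D_i$ are $0$ or roots of unity. The operators
\begin{equation}
S=\prod_{i=r+1}^{r+r'}(1-2U_i)^{-1},\qquad S'=\prod_{i=1}^{r}P_i\,(1-2D_i)^{-1}
\end{equation}
are therefore well defined and admissible. On a box $B_d$ the $U_i$ and $D_i$ are nilpotent. Writing $|\cdot|$ for the sum of the coordinates, we get
\begin{equation}
S\,\delta_{(u,0,0)}=\sum_{v\in[d]^{r'}}2^{|v|}\delta_{(u,v,0)},\qquad
S'\,\delta_{(u,v,0)}=2^{|u|}\delta_{(0,v,0)}.
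\end{equation}
Hence $C:=S'(\Pi^+-\Pi^-)S$ satisfies
\begin{equation}\label{C}
C\,\delta_{(u,0,0)}=\sum_{v\in[d]^{r'}}2^{|v|}\,M_d(v,u)\,2^{|u|}\,\delta_{(0,v,0)}.
\end{equation}

Let $F:V_N\to V_N^2$ be the admissible operator with components $1-\Pi^0$ and $C$. On a degenerate subspace $\Pi^0=0$, so $F$ is injective there. On a box $B_d$, the kernel of $F$ is the kernel of $C$ on the span of the $\delta_{(u,0,0)}$. By (\ref{C}), the matrix of this restriction is obtained from $M_d$ by multiplying the rows and columns by non-zero scalars, so its nullity is $g(d)$. Lemma \ref{boxes} now gives
\begin{equation}
\dim\ker F_N=N^k\sum_{d\mid N}\varphi(d)\,g(d).
\end{equation}
Apply Proposition \ref{lin} and Lemma \ref{cells}, with $Y$ a presentation complex of $H_k(\ZZ)$. It remains to note that $b_1(Y_N)=2k$. Indeed, $\pi_1Y_N$ consists of the triples divisible by $N$, and its commutator subgroup has finite index in its infinite cyclic centre. \qed

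\subsection{Proof of Theorem \ref{mt} (1)}
We may assume that $X$ is a finite simplicial complex. After choosing a lift of each simplex, the simplices of $X_N$ are the pairs $(\sigma,\gamma)$, with $\sigma$ a simplex of $X$ and $\gamma\in\Gamma_N$. The faces of $(\sigma,\gamma)$ are the pairs $(\sigma_j,\gamma\gamma_{\sigma,j})$, where the $\sigma_j$ are the faces of $\sigma$ and the $\gamma_{\sigma,j}\in\Gamma$ do not depend on $N$. So the boundary matrices $\partial_j$ have entries in $\{-1,0,1\}$, and each entry is found by a few matrix multiplications modulo $N$.

For $N\geq2$ we encode $(\sigma,\gamma)$ by an element of $[N]^r$, using $n^2$ coordinates for $\gamma$ and a fixed number of binary coordinates for $\sigma$. Fix a finite symmetric generating set of $\Gamma$, and join two matrices modulo $N$ if they differ by right multiplication by a generator. A matrix belongs to $\Gamma_N$ if and only if it is connected to the identity in this graph. By Reingold's theorem \cite{Re}, connectivity between two vertices of an undirected graph can be decided in space logarithmic in the number of vertices. Hence the set of codes is decidable in linear space.

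Define $M_N$, with columns indexed by $[N]^r$ and rows by $[N]^r\times[N]$, as follows. If $v$ encodes a simplex of dimension $i-1$, resp.\ $i+1$, the row $(v,0)$ is the corresponding row of $\partial_i$, resp.\ of the transpose of $\partial_{i+1}$, extended by zero. If $v$ does not encode an $i$-simplex, the row $(v,1)$ is the $v$-th unit row. All other rows are zero, and we set $M_1=0$. For $N\geq2$ the kernel of $M_N$ is $\ker\partial_i\cap\ker{}^t\partial_{i+1}$, which is isomorphic to $H_i(X_N,\QQ)$. \qed

\section{Failure of polynomial periodicity}\label{appl}

\subsection{Arbitrary levels}
Let $\ell$ be a prime. One counter suffices to recognize the integers $d$ prime to $\ell$: count up to $d-1$, keeping the count modulo $\ell$ in the state, and then return to $0$. Write $N'$ for the largest divisor of $N$ prime to $\ell$. Since $\sum_{d\mid N'}\varphi(d)=N'$, Theorem \ref{mtk} provides a matrix $A$ over $\ZZ[H_1(\ZZ)]$ with
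\begin{equation}\label{prime-to}
\nul_N(A)=aN^2+NN'\qquad\text{for all }N\geq1.
\end{equation}

\begin{theorem}\label{all}
Let $\Gamma$ be a finitely generated subgroup of $\GL_n(\ZZ)$ that contains a non-abelian unipotent subgroup. There is a complex $X$ over $\Gamma$ such that $b_3(X_N)$ is not polynomial periodic. If $\Gamma$ is finitely presented, one may take $\pi_1X=\Gamma$.
\end{theorem}

\begin{proof}
The unipotent subgroup is nilpotent. Choose $\beta$ in its second centre but not in its centre, and an element $\alpha$ of the subgroup that does not commute with $\beta$. Then $\gamma=\alpha\beta\alpha^{-1}\beta^{-1}\neq1$ commutes with $\alpha$ and $\beta$, and
$$\iota(x,y,z)=\gamma^z\beta^y\alpha^x$$
defines a homomorphism $H_1(\ZZ)\to\Gamma$. The logarithms $\mathbf a$, $\mathbf b$, $\mathbf c$ of $\alpha$, $\beta$, $\gamma$ satisfy $[\mathbf a,\mathbf b]=\mathbf c\neq0$ and $[\mathbf a,\mathbf c]=[\mathbf b,\mathbf c]=0$. They are therefore linearly independent, and
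\begin{equation}
\log\iota(x,y,z)=x\mathbf a+y\mathbf b+(z-xy/2)\mathbf c.
\end{equation}
Choose a multiple $m$ of $2\cdot n!$ such that $\mathbf a,\mathbf b,\mathbf c$ span a direct summand of the module of matrices over $\ZZ[1/m]$, and let $N$ be prime to $m$. The logarithm and the exponential are given here by polynomials over $\ZZ[1/m]$. Hence $\iota(x,y,z)\equiv1\bmod N$ if and only if $N$ divides $x$, $y$ and $z$. So $\iota$ embeds $H_1(\ZZ/N)$ in $\Gamma_N$, and $\CC[\Gamma_N]$ is a sum of $|\Gamma_N|/N^3$ copies of $V_N$.

Take a prime $\ell$ not dividing $m$, and $A$ as in (\ref{prime-to}). Apply Lemma \ref{cells} to $\iota(A)$ and to the $1\times1$ zero matrix, with $Y$ a wedge of circles, or a presentation complex if $\Gamma$ is finitely presented. We obtain two complexes over $\Gamma$ whose third Betti numbers, at the levels prime to $m$, are
$$|\Gamma_N|\,\frac{aN+N'}{N^2}\qquad\text{and}\qquad|\Gamma_N|.$$
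Suppose both sequences are polynomial periodic, with common period $T$. On each class modulo $T$, the number $N'$ is then a rational function of $N$, for large $N$ prime to $m$. Choose $j_0$ such that $\ell^j\equiv\ell^{j_0}\bmod T$ for infinitely many $j$. For $N=\ell^j$ we have $N'=1$, so the rational function attached to the class of $\ell^{j_0}$ is $1$. But for $N=\ell^{j_0}h$ with $h\equiv1\bmod Tm\ell$, we have $N'=h$. This is a contradiction.
\end{proof}

\subsection{Prime levels}
The sequence (\ref{prime-to}) is polynomial on the large primes, so one may ask whether polynomial periodicity survives at prime levels. It does not.

\begin{theorem}\label{primes}
There is a finite complex $X$ with fundamental group $H_2(\ZZ)$ such that the function $p\mapsto b_3(X_p)$ has the following properties.
\begin{enumerate}
\item It does not agree with a polynomial on the large primes of any reduced residue class.
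\item It does not agree, for all large primes $p$, with any $\QQ$-linear combination of functions $p\mapsto\#W(\FF_p)$, where the $W$ are schemes of finite type over $\ZZ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ be the set of $d$ such that $d-1$ has an even number of binary digits, where $0$ has no digits. Two counters recognize $E$. Raise the first counter to $d-1$. While it is not $0$, halve it, using the second counter, and record in the state the parity of the number of halvings. Let $\varepsilon$ be the characteristic function of $E$. By Theorem \ref{mtk} there is $X$ with
\begin{equation}
b_3(X_p)=ap^4+p^2+p^2(p-1)\,\varepsilon(p).
\end{equation}
For $2^{j-1}<p<2^j$ we have $\varepsilon(p)=1$ if and only if $j$ is even. Fix a reduced residue class. By the prime number theorem for progressions, among its primes below $2^j$, the proportion with $\varepsilon(p)=1$ tends to $2/3$ along even $j$ and to $1/3$ along odd $j$. In particular $\varepsilon$ takes both values infinitely often on the class, which proves (1).

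Suppose (2) fails. Powers of $p$ are point counts, so for some integer $h\geq1$ the function $hp^2(p-1)\varepsilon(p)$ is a $\ZZ$-linear combination of point counts for large $p$. Let $m$ be an odd prime not dividing $h$. For large $p$, the class of $\#W(\FF_p)$ modulo $m$ depends only on the Frobenius class of $p$ in a fixed finite Galois extension of $\QQ$ \cite[Chapter 6]{Se}. For $p\equiv2\bmod m$, our function is congruent to $4h\,\varepsilon(p)$ modulo $m$. By Chebotarev's theorem, the primes $p\equiv2\bmod m$ with $\varepsilon(p)=1$ then have a natural density. We have just seen that they do not.
\end{proof}

\subsection{$p$-adic towers}
Fix a prime $p$ and a function $g$ in $\cN$, and set $G(T)=\sum_{m\geq0}g(p^m)T^m$. For the complex $X$ of Theorem \ref{mt} (2), summing (\ref{formula}) gives
\begin{equation}\label{series}
\sum_{m\geq0}b_3(X_{p^m})T^m=\frac{a}{1-p^{2k}T}+\frac{g(1)+(p-1)\,G(p^{k+1}T)}{p\,(1-p^kT)}.
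\end{equation}

\begin{theorem}
For each of the following properties there is a finite complex $X$, with fundamental group some $H_k(\ZZ)$, that has this property.
\begin{enumerate}
\item For a given affine scheme $W$ of finite type over $\ZZ$, formula \textup{(\ref{series})} holds for every $p$ with $G$ equal to the Poincar\'e series $\sum_m\#W(\ZZ/p^m)T^m$.
\item For a given prime $p$, the series $\sum_mb_3(X_{p^m})T^m$ has a natural boundary. In particular it is neither rational nor algebraic.
\item For some integer $a$, one has $b_3(X_N)=aN^{2k}+N^{k+1+\sqrt2+o(1)}$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each function $g$ below is computable in linear space and bounded by a power of $d$, so it lies in $\cN$. For (1) take $g(d)=\#W(\ZZ/d)$, which is computed by enumeration. For (2) let $g$ be the characteristic function of $\{p^{j!}:j\geq1\}$. Then $G(T)=\sum_jT^{j!}$ has the unit circle as natural boundary, and we use (\ref{series}).

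For (3) take $g(d)=2^j$, with $j$ the largest integer such that $j^2\leq2\lfloor\log_2d\rfloor^2$. Then $d^{\sqrt2}/8\leq g(d)\leq d^{\sqrt2}$. The sum in (\ref{formula}) thus lies between $\varphi(N)N^{\sqrt2}/8$ and $N^{1+\sqrt2}$, and $\varphi(N)=N^{1+o(1)}$.
\end{proof}

\subsection{Undecidability}

\begin{theorem}
No algorithm decides, given a finite complex $X$ with an identification $\pi_1X=H_2(\ZZ)$, whether $b_3(X_N)$ is polynomial periodic.
\end{theorem}

\begin{proof}
By Minsky's theorem \cite{Mi}, it is undecidable whether a program with two unbounded counters, initially $0$, halts. Such a program uses only the instructions (a), (b), (c), (e), and we may assume that it never subtracts from an empty counter. Replace its halting states by a routine that erases both counters and then recognizes the odd integers. Let $E$ be the set recognized by the resulting machine, and let $X$ be given by Theorem \ref{mtk}.

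If the program does not halt, then $E$ is empty and $b_3(X_N)=aN^4$. If it halts, and $m$ is the largest value taken by a counter, then $E$ is the set of odd integers $d>m$. In that case $N^{-2}b_3(X_N)-aN^2$ is the odd part of $N$ minus a periodic function. The odd part of $N$ is not a rational function of $N$ on the large multiples of any $T$, since it is constant on the numbers $2^jT$ and unbounded on the numbers $3^jT$. So $b_3(X_N)$ is polynomial periodic if and only if the program does not halt.
\end{proof}

\begin{remark}
Two questions are not settled by these results. The first is whether polynomial periodicity holds at prime levels for the three-dimensional group $H_1(\ZZ)$; Theorem \ref{primes} uses two counters. The second concerns arithmetic locally symmetric spaces themselves. Theorem \ref{all} applies to $\mathrm{SL}_n(\ZZ)$ for $n\geq3$, but the complexes it produces are not locally symmetric. It shows that any regularity in the Betti numbers of such spaces must depend on more than the fundamental group and its congruence quotients.
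\end{remark}

\end{document}
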